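\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand\la{\lambda}
\newcommand\bbf{\mathbb F}
\newcommand\bbz{\mathbb Z}
\newcommand\sss{\mathfrak S}
\newcommand\alt{\mathfrak A}
\newcommand\e{\mathrm e}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lad}{lad}
\DeclareMathOperator{\st}{st}

\title{Characters of the alternating group which remain\\ irreducible modulo $p$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime. Fayers classified the ordinary irreducible characters of the alternating groups that stay irreducible modulo $p$. The hard step is to prove the completeness of a list of self-conjugate partitions whose Specht modules have composition length $2$, and we give a short proof of this. An integrality argument with the Jantzen--Schaper formula shows that such a partition has exactly one hook of length divisible by $p$ which is neither steep nor shallow. The Carter--Payne theorem then restricts the first row enough for the list to be read from the abacus.
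\end{abstract}

\section{Introduction}

When does an ordinary irreducible character of a finite group stay irreducible on reduction modulo $p$? For the symmetric group $\sss_n$ the answer is due to James, Mathas, Lyle and Fayers \cite{jm1,jm2,lyle,fred,firred}, and for odd $p$ it is given by the JM-partitions. For the alternating group $\alt_n$, Fayers settled the case $p=2$ in \cite{f10}. For odd $p$, the same paper reduces the problem to finding the self-conjugate partitions $\la$ for which the Specht module $S^\la$ has two composition factors, and shows that every partition on an explicit list has this property.

The completeness of that list is the main result of \cite{f16}. The proof there is an induction using restriction functors, with a long case analysis on the abacus. The cases which escape the induction need the decomposition numbers of Rouquier blocks, a result on the Mullineux map obtained from Littelmann paths, and a calculation showing that a composite of two Specht module homomorphisms is non-zero. The proof given here needs none of these three tools, and treats $\la$ directly except in one configuration for $p=3$, where a single restriction step is used.

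The idea is as follows. If $S^\la$ has composition factors $D$ and $D'$, then its Jantzen sum has the form $a[D]+b[D']$. Using $p$-quotients, we find an integer-valued linear function on the Grothendieck group which is $0$ on $S^\la$ and $\pm1$ on the Jantzen sum. This forces $|b-a|=1$. On the other hand, $|b-a|$ is the number of hooks of length divisible by $p$ which are neither steep nor shallow. So there is just one such hook. Carter--Payne homomorphisms then leave very few possibilities for $\la$.

The integrality argument (Proposition~\ref{phi}) is the new ingredient. Steep and shallow hooks come from the work of Bessenrodt--Olsson--Xu \cite{box}, Lyle and Fayers on the Mullineux map; see \cite{fmull}. Proposition~\ref{rho} is essentially known: it combines James's regularisation theorem \cite{j76}, its $q$-analogue due to Fayers \cite{freg}, and Ryom-Hansen's comparison \cite{rh} of the Jantzen--Schaper formula with the LLT algorithm \cite{llt}. We prove it directly, so as not to depend on canonical bases. Homomorphisms have been used to detect composition factors in \cite{lyle} and \cite{f16}, and comparisons of ladders in \cite{fl} and \cite{f16}. As in \cite{f16}, we quote from \cite{f10} the reduction to $\sss_n$ and the fact that the listed partitions do give length $2$. No result proved in \cite{f16} is used.

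\section{Representation theory of the symmetric group}\label{back}

Throughout, $p=2h+1$ is an odd prime and $\bbf$ is a field of characteristic $p$. Our general references are \cite{jbook,jk,mac}.

\subsection{Partitions and the abacus}\label{abacus}

The \emph{abacus display} of a partition $\la$ has a bead in position $\la_i-i$ for each $i\geq1$, and a space in every other integer position. Larger positions are \emph{later}. The \emph{runners} are the residue classes modulo $p$. Reading runner $i$ as an abacus on its own gives the component $\la^{(i)}$ of the $p$-quotient.

The hooks of $\la$ are the pairs $[y,x]$ with $y<x$, position $y$ vacant and position $x$ occupied. The \emph{length} of $[y,x]$ is $x-y$. Its \emph{arm} and \emph{leg} are respectively the numbers of spaces and of beads strictly between $y$ and $x$. Hooks in the same row of the Young diagram share $x$, and hooks in the same column share $y$. Removing the hook means moving the bead from $x$ to $y$.

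A hook is \emph{divisible} if its length is divisible by $p$. Runner $i$ carries $|\la^{(i)}|$ divisible hooks, and their total number is the \emph{$p$-weight}. A hook of length $rp$ is \emph{steep} if its arm is less than $r$, \emph{shallow} if its leg is less than $r$, and \emph{neutral} otherwise. It cannot be both steep and shallow. We write $\st(\la)$ for the number of steep hooks.

Put $t^*=-1-t$. A position $t$ is occupied for the conjugate partition $\la'$ exactly when $t^*$ is vacant for $\la$. Suppose $\la=\la'$. Then each hook $H=[y,x]$ has a \emph{mirror image} $H^*=[x^*,y^*]$, with arm and leg exchanged. We call $H$ \emph{upper}, \emph{diagonal} or \emph{lower} according as $y>x^*$, $y=x^*$ or $y<x^*$. The divisible diagonal hooks correspond to the beads in non-negative positions on runner $h$. They are all neutral, because $(rp-1)/2\geq r$.

\subsection{The Grothendieck group}\label{groth}

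Let $\Lambda$ be the ring of symmetric functions over $\bbz$, with Schur functions $s_\la$, power sums $P_k$ and involution $\omega\colon s_\la\mapsto s_{\la'}$. Let $G_n$ be the Grothendieck group of $\bbf\sss_n$. For $f\in\Lambda$ of degree $n$ define $[f]\in G_n$ by linearity from $[s_\la]=[S^\la]$. This map is onto, and it turns $\omega$ into $-\otimes\sgn$. Taking Brauer characters shows that
\begin{equation}\label{kernel}
[f]=0\quad\Longleftrightarrow\quad f\text{ is a rational linear combination of products }P_{rp}s_\mu.
\end{equation}

For $u\neq v$, let $E_{u,v}$ be the operator on $\Lambda$ which acts on $s_\mu$ by moving a bead from $v$ to $u$, with a factor $-1$ for each bead passed. It gives $0$ if $v$ is vacant or $u$ is occupied. These are the usual matrix units on semi-infinite wedges, so
\begin{equation}\label{gl}
[E_{a,b},E_{c,d}]=\delta_{bc}E_{a,d}-\delta_{ad}E_{c,b}\qquad\text{when }(a,b)\neq(d,c).
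\end{equation}
The Murnaghan--Nakayama rule says that $P_Ls_\mu=\sum_uE_{u,u-L}s_\mu$.

\subsection{Restriction functors and homomorphisms}

The \emph{residue} of the node in row $r$ and column $c$ is $c-r$ modulo $p$. Robinson's $i$-restriction functor $\e_i$ is exact. On Grothendieck groups it is induced by the operator $\e_i=\sum_{c\equiv i}E_{c-1,c}$, which removes a node of residue $i$ in all possible ways. We need one fact from Kleshchev's branching rules, and one case of the Carter--Payne theorem.

\begin{thm}[{see \cite[\S2]{bk}}]\label{klesh}
If $T$ is simple and $\e_i^{k+1}T=0$, then $\e_i^kT$ is either zero or a direct sum of $k!$ copies of a simple module.
\end{thm}

\begin{thm}[\cite{cp}]\label{cp}
Suppose the partition $\nu$ is obtained from $\la$ by moving $s$ nodes from row $j$ to row $i$, where $i<j$ and $0<s<p$. If $p$ divides $\la_i-\la_j+j-i+s$, then there is a non-zero homomorphism $S^\nu\to S^\la$.
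\end{thm}

\subsection{JM-partitions and R-partitions}\label{jmr}

Call a divisible hook \emph{uniform} if the $p$-adic valuation of the hook lengths is constant along its row or constant along its column. A \emph{JM-partition} is one in which every divisible hook is uniform. An \emph{R-partition} is a self-conjugate partition with a distinguished divisible diagonal hook, such that all other divisible hooks are uniform. It has \emph{type I} if the distinguished hook is the $(1,1)$-hook, and \emph{type II} if that hook has length $p$. Every R-partition has at least one of these types \cite[\S4.2]{f10}. A self-conjugate partition of $p$-weight $1$ has type II.

\section{The alternating group and the main result}

Let $n\geq2$, and let $\bbf$ be a splitting field for $\alt_n$. The character of $\sss_n$ labelled by $\la$ restricts to an irreducible character $\psi^\la$ of $\alt_n$ when $\la\neq\la'$, and to a sum $\psi^{\la+}+\psi^{\la-}$ of two irreducible characters when $\la=\la'$.

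\begin{thm}[Fayers \cite{f16}]\label{mainalt}
Let $\psi$ be $\psi^\la$ or $\psi^{\la\pm}$.
\begin{enumerate}
\item For $p=3$, the character $\psi$ is irreducible modulo $p$ if and only if $\la$ is a JM-partition, a self-conjugate partition of $3$-weight $1$, an R-partition of type I, or $(3^3)$.
\item For $p\geq5$, the character $\psi$ is irreducible modulo $p$ if and only if $\la$ is a JM-partition or an R-partition.
\end{enumerate}
\end{thm}

Self-conjugacy in the weight $1$ case is left implicit in the statement in \cite{f16}; the partition $(2^2,1)$ shows that it is needed.

By \cite[Theorem 4.1]{f10}, $\psi$ is irreducible modulo $p$ if and only if either $\la$ is a JM-partition, or $\la=\la'$ and $S^\la$ has composition length $2$. So Theorem~\ref{mainalt} follows from the next statement.

\begin{thm}[Fayers \cite{f16}]\label{main}
Let $\la$ be self-conjugate. Then $S^\la$ has composition length $2$ if and only if one of the following holds:
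\begin{itemize}
\item $\la$ has $p$-weight $1$;
\item $\la$ is an R-partition of type I;
\item $p\geq5$ and $\la$ is an R-partition of type II;
\item $p=3$ and $\la=(3^3)$.
\end{itemize}
\end{thm}

The `if' part is \cite[\S5.1]{f10}. We prove the `only if' part in Section~\ref{proof}, after constructing two linear functions on $G_n$ in Sections~\ref{schaper} and~\ref{ladders}.

\section{The Jantzen--Schaper formula}\label{schaper}

\subsection{The Jantzen sum}\label{sum}

For a divisible hook $H=[y,x]$ of $\la$ of length $L$, put
\[
C_H=-\sum_{u>x}E_{u,u-L}E_{y,x}\,s_\la .
\]
In words, we remove $H$ and add a hook of the same length in each later position. For $q\in\{p,p^2,\dots\}$, let $J_q(\la)$ be the sum of the $C_H$ over the hooks $H$ of length divisible by $q$.

\begin{thm}[James--Mathas]\label{js}
The class $[J_q(\la)]$ is an integer combination of the classes of the composition factors of $S^\la$.
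\end{thm}

Indeed, take the Iwahori--Hecke algebra of $\sss_n$ over $\mathbb Q(\zeta)$ at a primitive $q$th root of unity $\zeta$, with Specht modules $S^\nu_\zeta$. The Jantzen--Schaper formula (\cite[Theorem 4.7]{jm1}; see \cite[Theorem 1.6]{fwt3} for the rim hook form) says that $J_q(\la)$, with each $s_\nu$ read as $[S^\nu_\zeta]$, is the sum of the classes of the Jantzen submodules $S^\la_\zeta(k)$ for $k>0$. Reduction modulo the prime $1-\zeta$ takes $[S^\nu_\zeta]$ to $[S^\nu]$, and takes the class of a submodule of $S^\la_\zeta$ to the class of a submodule of $S^\la$.

\begin{eg}
Let $p=3$ and $\la=(3^2,2)$. The only divisible hook is $[-2,1]$, which has leg $1$. After removing it, the only permitted move takes the bead in position $2$ to position $5$. So $J_3(\la)=s_{(6,1^2)}$.
\end{eg}

\begin{lemma}\label{mirror}
If $\la=\la'$ and $H$ is a divisible hook of $\la$, then $[C_H]+[\omega C_{H^*}]=[S^\la]$.
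\end{lemma}

\begin{proof}
Conjugation reverses the order of positions and replaces each of the two legs $\ell$ by $L-1-\ell$. So $\omega C_{H^*}$ is given by the same expression as $C_H$, but summed over $u<x$. The missing term $u=x$ is $-s_\la$. Hence $C_H+\omega C_{H^*}-s_\la=-P_LE_{y,x}s_\la$, and \eqref{kernel} applies.
\end{proof}

\subsection{Quotients}\label{quot}

We use the classical $p$-quotient form of the Murnaghan--Nakayama rule. For $|\nu|\leq n$, count the pairs of beads in positions $-n\leq u<v$ with $(u\bmod p)>(v\bmod p)$, and let $\epsilon_\nu=\pm1$ according as this number is even or odd. With alphabets $X_0,\dots,X_{p-1}$, define
\[
\Theta(s_\nu)=\epsilon_\nu\prod_{m=0}^{p-1}s_{\nu^{(m)}}(X_m).
\]
When a bead moves along its runner, $\epsilon_\nu$ changes sign once for each bead passed on another runner. Therefore
\[
\Theta(P_{rp}s_\mu)=\Theta(s_\mu)\sum_mP_r(X_m).
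\]
Now choose a runner $g$ and make the substitution $X_g=-\sum_{m\neq g}X_m$, that is, $P_r(X_g)=-\sum_{m\neq g}P_r(X_m)$ for all $r$. This substitution is defined over $\bbz$, being composed of the antipode and the coproduct of $\Lambda$. By \eqref{kernel}, $\Theta$ then induces a homomorphism
\[
\Theta_g\colon G_n\longrightarrow\bigotimes_{m\neq g}\Lambda(X_m).
\]
Recall that $s_\beta(-X)=(-1)^{|\beta|}s_{\beta'}(X)$.

\subsection{A coefficient equal to $\pm1$}\label{coeff}

\begin{propn}\label{phi}
Suppose $\la=\la'$ and $\la^{(h)}\neq\varnothing$. There is a homomorphism $\varphi\colon G_n\to\bbz$ such that $\varphi[J_p(\la)]=\pm1$, and $\varphi[S^\nu]=0$ whenever $|\nu^{(h)}|\geq|\la^{(h)}|$.
\end{propn}

\begin{proof}
Let $d$ be the last bead on runner $h$. Then $H=[d^*,d]$ is the unique longest hook on that runner. Let $kp$ be its length, and let $\mu$ be the result of removing it. The positions $-1$ and $0$ lie strictly between $d^*$ and $d$, and exactly one of them is occupied. Let $i$ be the runner of the occupied one and $g$ the runner of the vacant one. Put
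\[
\alpha=\la^{(i)},\qquad\beta=\la^{(g)},\qquad\pi=\alpha+\beta'+(k),
\]
where partitions are added row by row. For $\xi\in G_n$, define $\varphi(\xi)$ to be the coefficient of
\[
s_\pi(X_i)\prod_{m\neq i,g}s_{\mu^{(m)}}(X_m)
\]
in the Schur expansion of $\Theta_g(\xi)$.

For $m\neq g$, every term of $\Theta_g[S^\nu]$ has degree at least $|\nu^{(m)}|$ in $X_m$. So $\varphi[S^\nu]=0$ unless $|\nu^{(m)}|\leq|\mu^{(m)}|$ for all $m\neq i,g$. Since $|\mu^{(h)}|=|\la^{(h)}|-k$, this proves the vanishing statement. It also shows that a term $\pm s_\nu$ of $J_p(\la)$ can contribute only if the removed hook is $H$ and the added hook is on runner $i$ or $g$.

For such a term $\nu^{(m)}=\mu^{(m)}$ for all $m\neq i,g$, so in finding the coefficient we may replace $X_g$ by $-X_i$. Thus $\varphi[S^\nu]$ is, up to sign, the coefficient of $s_\pi$ in $s_{\nu^{(i)}}s_{(\nu^{(g)})'}$. By the Littlewood--Richardson rule this is zero unless
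\[
\nu^{(i)}_1+(\nu^{(g)})'_1\geq\pi_1=\alpha_1+\beta'_1+k .
\]
So the $k$ new nodes lie all in the first row of $\alpha$, or all in the first column of $\beta$.

In the first case the last bead on runner $i$ advances by $kp$. It starts later than $d^*$, so it ends later than $d$. Hence this term does occur in $C_H$, and it contributes $\pm1$ because $s_\pi$ occurs once in $s_{\alpha+(k)}s_{\beta'}$. In the second case the moving bead ends in the first space on runner $g$. That space is earlier than $d$, so this term does not occur in $C_H$.
\end{proof}

\section{Ladders}\label{ladders}

The node $A$ in row $r$ and column $c$ lies in \emph{ladder} $\lad(A)=(r-1)+(p-1)(c-1)$. Nodes in ladder $k$ have residue $-k$. Write $\lad(\nu)$ for the sum of $\lad(A)$ over the nodes of $\nu$. An addable node other than $(1,1)$ is adjacent to an existing node, so:
\begin{equation}\label{addable}
\parbox{0.85\textwidth}{if all nodes of $\mu$ lie in ladders $\leq k$, then all addable nodes of residue $-k$ do too.}
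\end{equation}

\begin{propn}\label{rho}
For each partition $\la$ of $n$ there is a homomorphism $\rho\colon G_n\to\bbz$, non-negative on modules, such that:
\begin{enumerate}
\item $\rho[S^\la]=1$, and $\rho[S^\nu]=0$ if $\lad(\nu)>\lad(\la)$;
\item $\rho[J_p(\la)]=\st(\la)$.
\end{enumerate}
\end{propn}

\begin{proof}
Let $m_k$ be the number of nodes of $\la$ in ladder $k$, and set
\[
\rho[M]=\frac{\dim\big(\e_0^{m_0}\e_{-1}^{m_1}\e_{-2}^{m_2}\cdots M\big)}{m_0!\,m_1!\,m_2!\cdots}.
\]
Nodes of the same residue are never adjacent. So $\rho[S^\nu]$ counts the ways to build $\nu$ from $\varnothing$ by adding, at stage $k=0,1,\dots$, a set of $m_k$ addable nodes of residue $-k$. In particular $\rho$ is integer-valued.

(1) By \eqref{addable} and induction, the nodes added at stage $k$ lie in ladders $\leq k$. So $\rho[S^\nu]\neq0$ implies $\lad(\nu)\leq\lad(\la)$, and the only way to build $\la$ is ladder by ladder.

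(2) The map $s_\mu\mapsto J_p(\mu)$ is the operator $J=-\sum_{L}\sum_{u>x}E_{u,u-L}E_{x-L,x}$, where $L$ runs over the positive multiples of $p$. For $t\equiv i$, \eqref{gl} gives
\begin{align*}
[\e_i,E_{t,t-L}]&=E_{t-1,t-L}=-[\e_i,E_{t-1,t-1-L}],\\
[\e_i,E_{t-L,t}]&=E_{t-1-L,t}=-[\e_i,E_{t-1-L,t-1}],
\end{align*}
and $\e_i$ commutes with the other factors in $J$. The sum over $u>x$ therefore telescopes, leaving
\[
[\e_i,J]=\sum_{\substack{c<t\\c\equiv t\equiv i}}\big(E_{t,c}E_{c-1,t}-E_{t-1,c}E_{c-1,t-1}\big).
\]
For $v>c$, the product $E_{v,c}E_{c-1,v}$ acts as $-E_{c-1,c}$ if $v$ is occupied, and as $0$ otherwise. Hence
\[
[\e_i,J]\,s_\mu=\sum_A\deg(\mu,A)\,s_{\mu\setminus A}.
\]
Here $A$ runs over the removable nodes of residue $i$, and $\deg(\mu,A)$ is the number of addable nodes of residue $i$ above $A$ minus the number of removable ones above $A$.

We apply this identity $n$ times and use $Js_\varnothing=0$. By the proof of (1), $\rho[J_p(\la)]$ is the average of $\sum\deg(\mu,A)$ over the $\prod m_k!$ orders in which $\la$ can be dismantled ladder by ladder. The sum is over the $n$ steps, with $\mu$ the current partition and $A$ the node about to be removed.

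Consider one step. Then $A$ is in the last non-empty ladder of $\mu$, and its removal moves a bead from $c$ to $c-1$, say. Only hooks ending at $c$ or $c-1$ can be affected. Take $t=c\pm rp$. If $t-1$ and $t$ are both occupied or both vacant, then any divisible hook joining them to $\{c-1,c\}$ shifts by one place and keeps its arm. Otherwise $t$ corresponds to an addable or removable node $N$ of the same residue as $A$, and one divisible hook is lost or gained. Let $a$ be the arm of this hook. If there are $\kappa$ spaces in positions $\leq t$, then $N$ is in column $\kappa$ and $\lad(N)=p(\kappa-1)-t$; likewise for $A$ and $c$. This gives the third column of the following table.
\[
\begin{array}{llll}
N&\text{hook}&\lad(N)-\lad(A)&\text{is the hook steep?}\\\hline
\text{addable, }t>c&[c-1,t-1]\text{ lost}&p(a+1-r)&\text{always}\\
\text{removable, }t>c&[c,t]\text{ gained}&p(a-r)&\text{iff }\lad(N)\neq\lad(A)\\
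\text{addable, }t<c&[t,c]\text{ lost}&p(r-a)&\text{never}\\
\text{removable, }t<c&[t-1,c-1]\text{ gained}&p(r-a-1)&\text{iff }\lad(N)=\lad(A)
\end{array}
\]
The last column follows because $\lad(N)\leq\lad(A)$, by \eqref{addable}. All nodes of $\mu$ in the ladder of $A$ are removable. If $u_+$ of them lie above $A$ and $u_-$ below, we obtain
\[
\st(\mu)-\st(\mu\setminus A)=\deg(\mu,A)+u_+-u_-.
\]
Reversing the order of removal within every ladder negates the total of the terms $u_+-u_-$, so these terms average to zero. The required average is therefore $\st(\la)$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\subsection{Notation and assumptions}\label{assump}

Throughout this section $\la$ is self-conjugate and $S^\la$ has composition length $2$. Let $x$ be the position of the last bead, so that $x^*$ is the first space. Take $\rho$ as in Proposition~\ref{rho}, and name the composition factors $D$ and $D'$ so that $\rho[D]=1$ and $\rho[D']=0$.

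The module $S^\la$ is indecomposable, $S^\la\otimes\sgn$ is its dual, and simple modules are self-dual \cite[13.18, 8.15, 11.5]{jbook}. So $-\otimes\sgn$ exchanges the socle and the head of $S^\la$, and
\[
D\otimes\sgn\cong D'\not\cong D,
\]
as observed in \cite{f10}. Thus $D$ and $D'$ restrict to the same simple module for $\alt_n$, and $\psi^{\la+}$ and $\psi^{\la-}$ agree on $p$-regular elements. But these characters differ on elements whose cycle lengths are the diagonal hook lengths of $\la$ \cite[2.5.13]{jk}. So some diagonal hook is divisible, and we may take $\varphi$ as in Proposition~\ref{phi}.

\begin{propn}\label{one}
The partition $\la$ has exactly one neutral hook, and it is diagonal. Moreover $\varphi[D]=-\varphi[D']\neq0$, and
\[
[J_p(\la)]=\st(\la)[S^\la]+[D'].
\]
\end{propn}

\begin{proof}
By Theorem~\ref{js}, $[J_p(\la)]=a[D]+b[D']$ for integers $a,b$. Since $\varphi[S^\la]=0$, we have $\varphi[D']=-\varphi[D]$, and so $(a-b)\varphi[D]=\pm1$. Hence $|b-a|=1$.

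Applying $\rho$ gives $a=\st(\la)$. Summing Lemma~\ref{mirror} over all divisible hooks shows that $a+b$ is the $p$-weight. Steep and shallow hooks are equal in number, so $b-a$ is the number of neutral hooks. This number is therefore $1$, and we have already found a neutral diagonal hook.
\end{proof}

In particular, \emph{runner $h$ has exactly one bead in a non-negative position}.

\begin{eg}
For $p=3$, all four divisible hooks of $(5,3,2,1^2)$ are neutral, so its Specht module does not have length $2$. This partition belongs to the family for which composites of homomorphisms are computed in \cite{f16}.
\end{eg}

\begin{lemma}\label{gap}
If the hook $[y,x]$ is shallow, then positions $y+1,\dots,y+p-1$ are vacant.
\end{lemma}

\begin{proof}
Let the hook have length $rp$ and leg $\ell<r$. Suppose the first bead after $y$ is in position $y+s$, with $s<p$. Form $\nu$ by moving this bead to $y$ and moving the last bead to $x+s$. This transfers $s$ nodes from row $\ell+1$ to row $1$, and $\la_1-\la_{\ell+1}+\ell+s=rp$. By Theorem~\ref{cp}, $S^\nu$ and $S^\la$ have a common composition factor.

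Each of the $s$ nodes moves $\ell$ rows up and $rp-\ell$ columns to the right. As $\la=\la'$, this gives
\[
\lad(\nu)-\lad(\la)=sp\big((p-1)r-\ell\big)>0,\qquad\lad(\nu')-\lad(\la)=sp(r-\ell)>0.
\]
So $\rho$ vanishes on $S^\nu$ and $S^{\nu'}$, and $D$ occurs in neither. Hence neither $D$ nor $D\otimes\sgn$ occurs in $S^\nu$, a contradiction.
\end{proof}

Call $\la$ \emph{exceptional} if $p=3$, the neutral hook is $[-2,1]$, and positions $0,1,2$ are occupied.

\begin{lemma}\label{upper}
If $\la$ is not exceptional, then a divisible hook is shallow if and only if it is upper.
\end{lemma}

\begin{proof}
By Proposition~\ref{one} and mirror symmetry, it is enough to rule out a steep upper hook $[y,z]$. Suppose there is one, of length $rp$. Let $W(t)$ be the number of spaces in positions $t+1,\dots,t+rp$. Then $|W(t)-W(t-1)|\leq1$. Also $W(t)<W(t-1)$ exactly when $[t,t+rp]$ is a hook, and then $W(t)$ is its arm.

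Now $z^*<y$, with $W(z^*)\geq rp-r$ and $W(y)<r$. So there are hooks of length $rp$ with each of the arms $r,\dots,rp-r-1$. These $r(p-2)$ hooks are neutral. Hence $p=3$ and $r=1$, and the neutral hook is $[-2,1]$.

It follows that $z\geq2$ and that positions $z-2,z-1,z$ are occupied. One of these is on runner $1$, and so equals $1$. If $z=3$, then $[-3,3]$ is a hook with arm $2$ and leg $3$, which is a second neutral hook. So $z=2$, and $\la$ is exceptional.
\end{proof}

Let $j$ be the runner containing $x$, and let $y_0$ be the first space on runner $j$ other than $x^*$.

\begin{propn}\label{sep}
If $\la$ is not exceptional, then every bead later than $y_0$ lies on runner $j$.
\end{propn}

\begin{proof}
Any space $y\geq y_0$ on runner $j$ is followed by $p-1$ further spaces. This is clear if $y>x$. Otherwise $[y,x]$ is upper, and Lemmas~\ref{upper} and~\ref{gap} apply.

Suppose $z$ is the first bead after $y_0$ which is not on runner $j$, and let $z_1\leq z$ be the first bead of any kind after $y_0$. Then $z_1\geq y_0+p$, so $[z_1-p,z_1]$ is a hook with leg $0$. It is shallow, and therefore upper. The position $z-p$ is vacant by the choice of $z$, and $z\geq z_1$, so $[z-p,z]$ is also an upper hook. It is therefore shallow, which means that its leg is $0$. So the position on runner $j$ between $z-p$ and $z$ is a space, later than $y_0$, with a bead fewer than $p$ places after it. This is a contradiction.
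\end{proof}

\subsection{First case}

\begin{propn}\label{first}
If $\la$ is not exceptional and $j=h$, then $\la$ is an R-partition of type I.
\end{propn}

\begin{proof}
The $(1,1)$-hook $[x^*,x]$ is divisible, and $x$ is the only bead in a non-negative position on runner $h$. So either $x=h$ or $y_0=h$. In both cases, using Proposition~\ref{sep} for the second, all beads other than $x$ are earlier than $h$. By symmetry, all spaces other than $x^*$ are later than $h^*$.

A hook involving neither $x$ nor $x^*$ thus has length less than $p$. So any divisible hook other than $[x^*,x]$ is either $[y,x]$ with $y\geq h$, or the mirror image of such a hook. It is then the only hook in its column or in its row, and so is uniform.
\end{proof}

\subsection{Second case}

\begin{propn}\label{second}
If $\la$ is not exceptional and $j\neq h$, then $\la$ is an R-partition of type II. If also $p=3$, then $\la$ has $3$-weight $1$.
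\end{propn}

\begin{proof}
Here $y_0$ is the first space on runner $j$. By Proposition~\ref{sep}, a hook of length $rp$ on any other runner ends before $y_0$. It thus encloses $r$ beads of runner $j$, and is not shallow. By symmetry, a divisible hook off the runner $j^*=p-1-j$ is not steep. So the only divisible hook off runners $j$ and $j^*$ is the neutral hook $H_0$. Hence $\la^{(h)}=(1)$ and $H_0=[h^*,h]$, which has length $p$.

For $q\in\{p,p^2,\dots\}$, let $N_q$ be the number of hooks on runner $j$ of length divisible by $q$, and let $F_q$ be the sum of $C_H$ over these hooks. Lemma~\ref{mirror} gives
\begin{equation}\label{split}
[J_q(\la)]=N_q[S^\la]+[F_q]-[\omega F_q]+\delta_{qp}[C_{H_0}].
\end{equation}

In a term of $F_q$, both moving beads start later than $y_0$, so both are on runner $j$. The resulting partition $\nu$ is obtained by vacating two positions $z_1,z_2$ and filling two positions $y,u$ of that runner, where $y<z_1<z_2<u$ and $y+u=z_1+z_2$. Such a $\nu$ arises from exactly two divisible hooks, $[y,z_1]$ and $[y,z_2]$. The signs are opposite, since $E_{u,z_2}E_{y,z_1}s_\la=-E_{u,z_1}E_{y,z_2}s_\la$. So
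\begin{equation}\label{occurs}
s_\nu\text{ occurs in }F_q\quad\Longleftrightarrow\quad q\text{ divides exactly one of }z_1-y\text{ and }z_2-y.
\end{equation}
In particular $F_p=0$.

Now let $q>p$. All partitions in \eqref{split} agree with $\la$ on runner $h$, so $\varphi[J_q(\la)]=0$. By Theorem~\ref{js} and Proposition~\ref{one}, $[J_q(\la)]$ is a multiple of $[S^\la]$, and hence so is $[F_q]-[\omega F_q]$. Tensoring with $\sgn$ fixes $[S^\la]$ and negates $[F_q]-[\omega F_q]$, so the latter is zero.

The partitions in $F_q$ differ from $\la$ just on runner $j$, and those in $\omega F_q$ just on runner $j^*$. For all these partitions
\[
\Theta_h[S^\nu]=\pm\,s_{\nu^{(j)}}(X_j)\,s_{\nu^{(j^*)}}(X_{j^*})\sum_{m\neq h}P_1(X_m),
\]
and these elements are linearly independent. Hence $F_q=0$ for every $q$.

Let $[y,z]$ be a hook on runner $j$ with $z<x$. Applying \eqref{occurs} with $z_1=z$, $z_2=x$ and $u=x+z-y$, we see that $z-y$ and $x-y$ have the same $p$-adic valuation. Every bead after $y$ is on runner $j$, so the valuation is constant on the column of $y$. Thus all hooks on runner $j$ are uniform, and so are their mirror images. So $\la$ has type II.

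Finally let $p=3$. The $3$-weight is $2N_3+1$, and also $2\st(\la)+1$. Comparing \eqref{split} with Proposition~\ref{one} gives $[C_{H_0}]=[D']$. The hook $H_0=[-2,1]$ has leg $1$. Proposition~\ref{sep} gives $y_0>1$, so the last bead $y_0^*$ on runner $j^*$ is earlier than $-2$. After $H_0$ is removed, therefore, every bead later than $-2$ is on runner $j$, and every space on runner $j$ is later than $1$. It follows that $C_{H_0}$ has one term for each addable node of $\la^{(j)}$. The added hooks all have leg $0$, so each term has coefficient $+1$. Since $D'$ is simple there is only one term. So $\la^{(j)}=\varnothing$, and $\la$ has $3$-weight $1$.
\end{proof}

\subsection{Third case}

\begin{propn}\label{third}
If $\la$ is exceptional, then $\la=(3^3)$.
\end{propn}

\begin{proof}
Let $\mu$ be obtained by removing all $k$ removable nodes of residue $0$ from $\la$. On the abacus, each bead on runner $0$ moves back one place if that place is vacant. Then $\mu$ is self-conjugate, and agrees with $\la$ on runner $1$.

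We have $[\e_0^kS^\la]=k!\,[S^\mu]$ and $\e_0^{k+1}S^\la=0$, so $S^\mu$ has length at most $2$ by Theorem~\ref{klesh}. It is not simple, since $[J_3(\mu)]$ is not a multiple of $[S^\mu]$ by Proposition~\ref{phi}. So the results of this section apply to $\mu$. Position $0$ is vacant for $\mu$, so $\mu$ is not exceptional. Position $2$ is occupied, so the last bead of $\mu$ is not on runner $1$. By Proposition~\ref{second}, $\mu$ has $3$-weight $1$, and so has no hook on runner $2$.

Suppose $\la$ has a bead later than $2$, and let $z$ be the first such bead. It is not on runner $1$. If $z$ were $3$, $5$ or $6$, then $[-3,3]$, $[-1,5]$ or $[-3,6]$ respectively would be a second neutral hook: each has leg $3$, and the arms are $2$, $2$ and $5$. So $z\geq8$. But then $\mu$ has a space in position $5$ and a later bead on runner $2$, a contradiction. So the beads of $\la$ in non-negative positions are just $0,1,2$, and $\la=(3^3)$.
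\end{proof}

\subsection{The proof of Theorem~\ref{main}}

Propositions~\ref{first}, \ref{second} and~\ref{third} cover every self-conjugate $\la$ for which $S^\la$ has length $2$, and each of them places $\la$ in the list of Theorem~\ref{main}. Together with the `if' part from \cite{f10}, this proves Theorem~\ref{main}, and hence Theorem~\ref{mainalt}.\qed

\section{Index of notation}

\begin{tabular}{@{}lll@{}}
$h$&$(p-1)/2$&\ref{back}\\
$[y,x]$, $\la^{(i)}$&a hook; a component of the $p$-quotient&\ref{abacus}\\
$t^*$, $H^*$&the position $-1-t$; the mirror image of a hook&\ref{abacus}\\
$\st(\la)$&the number of steep hooks&\ref{abacus}\\
$G_n$, $[f]$&the Grothendieck group; the class of a symmetric function&\ref{groth}\\
$P_k$, $E_{u,v}$&a power sum; the signed move of a bead from $v$ to $u$&\ref{groth}\\
$C_H$, $J_q(\la)$&the contribution of a hook; the Jantzen sum&\ref{sum}\\
$\Theta_g$&the $p$-quotient map with runner $g$ eliminated&\ref{quot}\\
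$\varphi$&the function obtained from $p$-quotients&\ref{coeff}\\
$\lad$, $\rho$&ladder number; the function obtained from ladders&\ref{ladders}\\
$x$, $j$, $y_0$&the last bead; its runner; the first space there other than $x^*$&\ref{assump}
\end{tabular}

\end{document}
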